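\documentclass{amsart}

\usepackage{amssymb}

\title[Periodic orbits and homoclinics near a convex critical level]{Periodic orbits and homoclinics near a convex critical energy level in $\mathbb{R}^4$: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\inte}{int}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{definition}[theo]{Definition}

\begin{document}

\begin{abstract}
We consider a real-analytic Hamiltonian $H$ on $\R^4$ whose zero level contains a strictly convex sphere with one singularity, a saddle-center. By a theorem of de Paulo and Salom\~ao, for each small $E>0$ the nearby $3$-ball $S_E\subset H^{-1}(E)$ carries infinitely many periodic orbits and infinitely many homoclinics to the Lyapunoff orbit, and the topological entropy is positive unless the inner branches of the invariant manifolds of this orbit coincide. We give a short proof which needs no pseudo-holomorphic curves, no transverse foliation and no fixed point theorem for annulus homeomorphisms. Its global step compares the action with the rotation of the linearized flow along trajectories joining two small disks near the equilibrium.
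\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

When the energy of a Hamiltonian system with two degrees of freedom passes the value of a saddle-center, a neck opens in the energy level. The neck contains a hyperbolic periodic orbit, the Lyapunoff orbit, and the nearby flow is integrable. Whether the unstable manifold of this orbit comes back to meet the stable manifold is a global question. The usual way to answer it is to find surfaces of finite area, transverse to the flow, between which the transition maps are defined everywhere, and then to use preservation of area, see \cite{BGS,HWZ2}.

De Paulo and Salom\~ao followed this route when the saddle-center lies in a strictly convex singular sphere. In the memoir \cite{PS1} they constructed the transverse surfaces, which form a $2-3$ foliation, from the theory of pseudo-holomorphic curves of Hofer, Wysocki and Zehnder \cite{HWZ1,HWZ2}. In \cite{PS2} they combined this foliation with two theorems of Franks \cite{Fr1,Fr2} and an argument of Conley \cite{Co} to obtain infinitely many periodic orbits and homoclinics in the real-analytic case. The later results in \cite{PHKS,PKSS,LS1,LS2} also start from a foliation produced by pseudo-holomorphic curves.

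The purpose of this article is to prove the main theorem of \cite{PS2} directly from its hypotheses. We use only two small transverse disks $B^u$ and $B^s$ at the mouth of the neck, bounded by the unstable and the stable manifold. The difficulty is that a continuous family of trajectories from $B^u$ to $B^s$ might become infinitely long away from the neck. We exclude this as follows. The end points of the family trace a simple arc in $B^s$. Up to bounded errors, the action of a trajectory is the area swept out by this arc, and the rotation of the linearized flow is the turning of its tangent. A simple arc sweeps out at most the area of $B^s$ for each full turn in the range of its tangent angle, and this area tends to $0$ with the energy. Away from the neck, however, each turn of the linearized flow costs a definite amount of action. The two estimates are incompatible.

The rest of the proof takes place near the boundaries of the disks. Besides the normal form, which is among the hypotheses, the only dynamical theorem we quote is the existence of a horseshoe near a transverse homoclinic.

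The comparison just described, Proposition \ref{prop_closed}, is the new step. The tools are known. Positivity of the rotation on convex energy levels comes from \cite{HWZ1}, and the rotation near a saddle-center was studied by Grotta-Ragazzo and Salom\~ao \cite{GS}. Lemma \ref{lem_arc} uses the secant map from Hopf's proof of the Umlaufsatz \cite{Ho}. The local sections and the division into two cases are as in \cite{PS2}, and Section \ref{sec_entropy} is a short form of Conley's argument used there, see also \cite{CR}. In Section \ref{sec_coincide} we replace Franks' theorems by the classical argument of Poincar\'e and Birkhoff with a radially displaced curve, see \cite[Appendix 9]{Ar}. A fixed point argument near coinciding branches is also given by Liu and Salom\~ao in \cite[Section 6]{LS2}.

\section{Main result}

Equip $\R^4$ with $\omega_0=\sum_j dy_j\wedge dx_j$. Given a real-analytic $H:\R^4\to\R$, define $X$ by $i_X\omega_0=-dH$ and denote its flow by $\phi^t$. Let $p_c\in H^{-1}(0)$ be a saddle-center, and let $\varphi$ be a real-analytic symplectic chart with $\varphi(0)=p_c$ and
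\begin{equation}\label{eq_normal}
H\circ\varphi(q_1,q_2,p_1,p_2)=\bar K(I_1,I_2)=-\alpha I_1+\omega I_2+O(I_1^2+I_2^2).
\end{equation}
Here $\alpha,\omega>0$, $I_1=q_1p_1$ and $I_2=(q_2^2+p_2^2)/2$. Up to the sign of $H$ such a chart always exists \cite{Mo,Ru}. We identify points with their images under $\varphi$.

A \emph{sphere-like singular subset} is a topological $3$-sphere $S_0\subset H^{-1}(0)$ which agrees near $p_c$ with $H^{-1}(0)\cap\{q_1+p_1\geq0\}$, and such that $\dot S_0=S_0\setminus\{p_c\}$ consists of regular points of $H$. It is \emph{strictly convex} if it bounds a convex set and $\Hess H$ is positive definite on $T\dot S_0$.

For small $E>0$ the set $S_0$ gives rise to a closed $3$-ball $S_E\subset H^{-1}(E)$. In a neighborhood of $p_c$ independent of $E$ it is given by $q_1+p_1\geq 0$, and its boundary is the small sphere $q_1+p_1=0$. Any given neighborhood of $S_0$ contains $S_E$ if $E$ is small enough. Put $\dot S_E=S_E\setminus\partial S_E$. The \emph{Lyapunoff orbit} is the hyperbolic periodic orbit $P_{2,E}=\partial S_E\cap\{q_1=p_1=0\}$. Its stable and unstable manifolds each have one branch on the side of $\dot S_E$. We denote these branches by $W^s$ and $W^u$.

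We prove the following statement, which is the main theorem of \cite{PS2}.

\begin{theo}\label{main}
Suppose that the real-analytic function $H:\R^4\to\R$ has the form \eqref{eq_normal} near a saddle-center $p_c$ which belongs to a strictly convex singular subset $S_0\subset H^{-1}(0)$. If $E>0$ is small enough, then $\dot S_E$ contains infinitely many periodic orbits and infinitely many homoclinics to $P_{2,E}$. If in addition $W^s\neq W^u$, then the flow on $H^{-1}(E)$ has positive topological entropy.
\end{theo}

We shall use the horseshoe theorem in this form.

\begin{theo}[Smale \cite{Sm}, Shilnikov \cite{Sh}]\label{horseshoe}
Let $P$ be a hyperbolic periodic orbit of a smooth flow on a $3$-manifold, and let $\Gamma$ be a homoclinic orbit along which the stable and unstable manifolds of $P$ are transverse. Then every neighborhood of $P\cup\Gamma$ contains a compact invariant set with infinitely many periodic orbits and positive topological entropy.
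\end{theo}

\section{The transition maps}\label{sec_maps}

Write $q=q_1$, $p=p_1$ and $z=q_2-ip_2=\sqrt{2I}\,e^{i\theta}$. In the chart we have $\omega_0=dp\wedge dq+dI\wedge d\theta$ and
\begin{equation}\label{eq_flow}
\dot q=-\bar\alpha q,\qquad \dot p=\bar\alpha p,\qquad \dot I=0,\qquad \dot\theta=\bar\omega,
\end{equation}
where $\bar\alpha=-\partial_{I_1}\bar K$ and $\bar\omega=\partial_{I_2}\bar K$ are first integrals. Fix a small closed ball $V$ around $0$ on which they are close to $\alpha$ and $\omega$. For small $E$ the equation $H=E$ takes the form $qp=f(I)$ in $V$, where $f=f_E$ is real-analytic and $f'=\bar\omega/\bar\alpha$. For $E>0$ the function $f$ has a simple zero $I_E>0$, and $I_E\to0$ as $E\to0$.

Fix a small $\delta>0$ and consider the box
$$Q=\{|q|\leq\delta,\ |p|\leq\delta,\ I\leq\eta\}\subset V.$$
The number $\eta>0$ will be fixed in Lemma \ref{lem_estimate}, and $E$ is always so small that $I_E<\eta$. Then $f=O(\eta)$ on $[0,\eta]$, uniformly in $E$, and we may assume that $|f|<\delta^2$ there. In particular $\partial S_E\subset\inte Q$, and $S_E$ misses the faces $q=-\delta$ and $p=-\delta$ of $Q$. By \eqref{eq_flow}, trajectories in $S_E$ enter and leave $Q$ only through the transverse disks
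$$\Sigma^s=S_E\cap Q\cap\{q=\delta\}\quad\text{and}\quad\Sigma^u=S_E\cap Q\cap\{p=\delta\},$$
respectively. On both of them we use $z$ as a coordinate, and we set $r=I-I_E$. Let $B^s\subset\Sigma^s$ and $B^u\subset\Sigma^u$ be the closed disks $\{r\leq0\}$, each of area $2\pi I_E$, and let $C^s$ and $C^u$ be their boundaries.

On $\Sigma^s$ the sign of $p=f(I)/\delta$ is that of $r$. So a trajectory entering through $\inte B^s$ stays in $Q$ until it leaves $S_E$, and one entering through $C^s$ stays in $Q$ and converges to $P_{2,E}$. The same holds for $B^u$ in negative time. The branches $W^s$ and $W^u$ consist of the trajectories through $C^s$ and $C^u$.

A trajectory entering with $r>0$ keeps $q,p>0$ and reaches $\Sigma^u$ after the time $\bar\alpha^{-1}\ln(\delta^2/f)$. We call such a segment a \emph{passage}. Passages define the local transition map $l:\Sigma^s\setminus B^s\to\Sigma^u\setminus B^u$,
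\begin{equation}\label{eq_l}
l(\theta,r)=(\theta+\Delta(r),r),\qquad \Delta(r)=f'(I)\ln\frac{\delta^2}{f(I)}.
\end{equation}
Since the zero of $f$ is simple,
\begin{equation}\label{eq_twist}
\Delta(r)\to+\infty\quad\text{and}\quad r\Delta'(r)\to-f'(I_E)<0\qquad\text{as } r\to0^+.
\end{equation}

\begin{definition}
A \emph{chord} is a segment of a trajectory in $\dot S_E$ which starts in $B^u$ and ends in $B^s$. We denote by $G\subset B^u$ the set of starting points of chords.
\end{definition}

By the description above, a chord meets $B^u\cup B^s$ only at its end points. Thus each $x\in G$ starts exactly one chord. Let $\tau(x)$ be its duration and $g(x)$ its end point. The map $g:G\to B^s$ is injective. We record two more facts.

\begin{itemize}
\item[(A)] \emph{If $x\in B^u\setminus G$, then its positive trajectory stays in $\dot S_E$, never returns to $B^u$, and spends an infinite time outside $Q$.} Indeed, each of its later visits to $Q$ is a passage, and the time needed to go from $\Sigma^u$ to $\Sigma^s$ has a positive lower bound because these compact sets are disjoint.
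\item[(B)] Let $x\in G$. By transversality, the trajectories close to the chord of $x$ define a real-analytic area preserving diffeomorphism $g_x$ from a neighborhood of $x$ in $\Sigma^u$ onto a neighborhood of $g(x)$ in $\Sigma^s$. They lie in $\dot S_E$, and their duration $\tau_x$ is real-analytic. \emph{If $x'\in B^u$ and $g_x(x')\in B^s$, then $x'\in G$, $g(x')=g_x(x')$ and $\tau(x')=\tau_x(x')$.}
\end{itemize}

Finally, our hypotheses are invariant under time reversal: replace $H(x,y)$ by $H(x,-y)$, and use the reflection $(q,p,z)\mapsto(p,q,\bar z)$ in the chart. This reverses chords and exchanges the superscripts $s$ and $u$.

\section{Action and rotation of chords}\label{sec_action}

\subsection{Action}
Choose $w_0$ in the interior of the convex set bounded by $S_0$, and let $\lambda_w=\frac12\omega_0(w-w_0,\cdot)$, a primitive of $\omega_0$ on $\R^4$. Since $\Hess H$ is positive on $T\dot S_0$, the gradient of $H$ points out of the convex set. Hence
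\begin{equation}\label{eq_contact}
\lambda(X)=\tfrac12\,dH(w-w_0)>0\quad\text{on }\dot S_0.
\end{equation}
The \emph{action} $\A$ of a segment of a trajectory is the integral of $\lambda$ over it. On $V$ we have $\lambda=p\,dq+I\,d\theta+dF$ for a smooth function $F$. In particular $\lambda-I\,d\theta$ is exact on $\Sigma^s$ and on $\Sigma^u$.

Consider a smooth family of segments of trajectories in $H^{-1}(E)$, whose starting points and end points trace curves $\gamma$ and $\sigma$ in $\Sigma^u\cup\Sigma^s$. The form $\omega_0$ vanishes on the surface they sweep out. By Stokes' theorem the variation of $\A$ along the family is $\int_\sigma\lambda-\int_\gamma\lambda$. For a closed family this gives
\begin{equation}\label{eq_loop}
\int_\sigma I\,d\theta=\int_\gamma I\,d\theta .
\end{equation}

\subsection{Rotation}
Identify $\R^4$ with $\C^2$ by $(x_1-iy_1,x_2-iy_2)$, so that $X=i\nabla H$, and let $\det$ be the complex determinant. It does not vanish on a real basis of a Lagrangian plane. If $v\in TS_E$ is not parallel to $X$, then $X$ and $v$ span such a plane. Therefore $v\mapsto\det(X,v)$ is a real-linear isomorphism from $TS_E/\R X$ to $\C$ at each point.

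Along a segment of a trajectory in $S_E$, let $v(t)\in TS_E\setminus\R X$ solve the linearized equation $\dot v=i(\Hess H)v$. The \emph{rotation} $\rho$ of $v$ is the increment of a continuous argument of $\det(X,v)$. Its rate is
\begin{equation}\label{eq_rate}
\frac{d}{dt}\arg\det(X,v)=\Hess H(e_1,e_1)+\Hess H(e_2,e_2),
\end{equation}
where $e_1,e_2$ is an orthonormal basis of the real span of $X$ and $v$. To see this, note that $X$ also solves the linearized equation. Without changing the left side we may replace $X,v$ by constant real linear combinations which equal $e_1,e_2$ at the given instant. These form a unitary basis of $\C^2$, so the logarithmic derivative of the determinant is $\sum_j\langle i(\Hess H)e_j,e_j\rangle_{\C}$. Its imaginary part gives \eqref{eq_rate}.

The following remark will be used twice.
\begin{itemize}
\item[(C)] Let $Z$ be compact and convex, and let $\Phi:Z\times\R/2\pi\Z\to\C\setminus\{0\}$ be continuous, of degree $d$ in the angular variable $\beta$. Then $e^{-id\beta}\Phi$ has a continuous, hence bounded, argument. \emph{So along any path the increments of $\arg\Phi$ and of $d\cdot\beta$ differ by at most a constant depending only on $\Phi$.}
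\end{itemize}

\subsection{Two inequalities}
The first inequality bounds the action of a chord from below. It is the only place where convexity is used.

\begin{lem}\label{lem_estimate}
Fix $\eta$ sufficiently small. There is $c>0$ such that, for all sufficiently small $E>0$, every chord and every solution $v$ as above satisfy
\begin{equation}\label{eq_estimate}
0\leq I_E\,\rho\leq\A-c\,T,
\end{equation}
where $T$ is the time that the chord spends outside $Q$.
\end{lem}

\begin{proof}
The three quantities are additive, so we treat separately the passages and the segments outside $Q$.

\emph{Rotation of a passage.} We claim that $|\rho-\Delta|\leq C$, with $C$ independent of $\eta$ and $E$. Use the complex coordinates $(q-ip,z)$ in the chart and put
$$\Phi(w,\psi,\beta)=\det\big(D\varphi(w)(e^{i\psi},0),\,D\varphi(w)(0,e^{i\beta})\big),\qquad (w,\psi)\in V\times[0,\pi/2].$$
The two vectors span a Lagrangian plane, so $\Phi\neq0$. The degree in $\beta$ is $1$, as one sees by deforming $D\varphi(0)$ to the identity through symplectic matrices. By \eqref{eq_flow}, the vector $\partial_\theta=(0,iz)$ solves the linearized equation in the chart, and $X=-\bar\alpha(q+ip,0)+\bar\omega\,\partial_\theta$. Hence $\det(X,\partial_\theta)$, computed in the original coordinates, is a negative multiple of $\Phi(w,\arg(q+ip),\theta+\pi/2)$. By (C), the rotation of $\partial_\theta$ differs from $\Delta$ by a uniformly bounded amount. For any other solution $v$, the quotient $\det(X,v)/\det(X,\partial_\theta)$ is either always real or never real. The two rotations thus differ by at most $\pi$, and the claim follows.

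\emph{Action of a passage.} If the passage goes from $w_-$ to $w_+$, then
$$\A-I\Delta=f\ln(f/\delta^2)+F(w_+)-F(w_-).$$
As $\eta\to0$ the right side tends, uniformly in the passage and in $E$, to
$$b=F(0,\delta,0)-F(\delta,0,0),$$
where points are written as $(q,p,z)$. This is the integral of $\lambda$ over the two half-trajectories of $\dot S_0$ which run from $(\delta,0,0)$ to $p_c$ and from $p_c$ to $(0,\delta,0)$. So $b>0$ by \eqref{eq_contact}. By \eqref{eq_l}, we also have $\Delta\to+\infty$ uniformly as $\eta\to0$. For small $\eta$, every passage therefore satisfies $\Delta\geq C$ and $\A\geq I\Delta+\eta C$. Since $I_E<I\leq\eta$, we obtain
$$0\leq I_E\,\rho\leq I_E(\Delta+C)\leq\A .$$

\emph{Segments outside $Q$.} Now $\eta$ is fixed. The compact set $S_0\setminus\inte Q\subset\dot S_0$ has a bounded neighborhood on which $\lambda(X)\geq2c$ for some $c>0$ and $\Hess H$ is positive definite on $\ker dH$. For small $E$ this neighborhood contains $S_E\setminus Q$. There the rate \eqref{eq_rate} lies between $0$ and a constant $C'$ independent of $E$. As soon as $I_EC'\leq c$, a segment of duration $T$ satisfies $0\leq I_E\rho\leq cT\leq\A-cT$.
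\end{proof}

From now on $\eta$ and $E$ are fixed so that Lemma \ref{lem_estimate} holds for the flow and for its time reversal. The second inequality concerns plane curves. We write $\osc$ for the maximum of a function minus its minimum, and we always choose arguments continuously.

\begin{lem}\label{lem_arc}
Let $\sigma$ be a smooth embedding of a compact interval into the disk $B=\{z\in\C:|z|^2\leq2I_E\}$. Then
$$\Big|\int_\sigma I\,d\theta\Big|\leq I_E\,(\osc\arg\sigma'+\pi).$$
\end{lem}

\begin{proof}
For $\zeta\in B$ not on $\sigma$, let $u=\log(\sigma-\zeta)$ be a continuous logarithm. It is again an embedded arc. We first show that
\begin{equation}\label{eq_winding}
\osc\im u\leq\osc\arg\sigma'+\pi .
\end{equation}
Choose $t_0<t_1$ at which $\im u$ takes its two extreme values, in either order. The secant map
$$m(s,t)=\frac{u(t)-u(s)}{t-s},\qquad m(t,t)=u'(t),$$
is continuous and nonzero on the triangle $t_0\leq s\leq t\leq t_1$. On the sides $s=t_0$ and $t=t_1$ it takes values in one and the same closed half-plane, bounded by the real axis. So the increment of its argument along the third side satisfies $|\arg u'(t_1)-\arg u'(t_0)|\leq\pi$. Since $\arg\sigma'=\arg u'+\im u$, this proves \eqref{eq_winding}.

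The Cauchy--Pompeiu formula gives $\int_B(z-\zeta)^{-1}dA(\zeta)=\pi\bar z$ for $z\in B$, where $dA$ is the area element. As $\im(\bar z\,dz)=2I\,d\theta$, Fubini's theorem yields
$$2\pi\int_\sigma I\,d\theta=\int_B\Big(\im\int_\sigma\frac{dz}{z-\zeta}\Big)\,dA(\zeta).$$
The integrand is the increment of $\im u$, which is bounded by \eqref{eq_winding}, and $B$ has area $2\pi I_E$.
\end{proof}

\section{Continuation of chords and existence of homoclinics}\label{sec_homoclinic}

The next proposition takes the place of the $2-3$ foliation.

\begin{prop}\label{prop_closed}
Let $\gamma:[0,1]\to B^u$ be a smooth embedding. If $\gamma([0,1))\subset G$ and $\tau\circ\gamma$ is continuous on $[0,1)$, then $\gamma(1)\in G$.
\end{prop}

\begin{proof}
Since $\tau\circ\gamma$ is continuous, the curve $\sigma=g\circ\gamma:[0,1)\to B^s$ is locally of the form $g_x\circ\gamma$. So the chords of the points $\gamma(s)$ form a smooth family, and $\sigma$ is an injective immersion. Let $\A(s)$, $T(s)$ and $\rho(s)$ be the quantities in Lemma \ref{lem_estimate} for these chords and the solutions $v=D\phi^t\,\gamma'(s)$. Below, $O(1)$ denotes a function which is bounded for $s\in[0,1)$.

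The curve $\gamma$ is smooth up to $s=1$, and $\lambda-I\,d\theta$ is exact on the compact disk $B^s$. Hence Stokes' theorem gives
$$\A(s)=\int_{\sigma|_{[0,s]}}I\,d\theta+O(1).$$
Next choose a continuous argument of $\det(X,v)$ on the simply connected set of pairs $(s,t)$ with $0\leq s<1$ and $0\leq t\leq\tau(\gamma(s))$. Along $t=0$ it is bounded. Along $t=\tau(\gamma(s))$ the vector $v$ equals $\sigma'(s)$ modulo $X$. At each point of $B^s$ the map $\det(X,\cdot)$ is an isomorphism from $T\Sigma^s$ to $\C$, so it has degree $\pm1$ on the unit circle. By (C), with $Z=B^s$,
$$\rho(s)=\pm\arg\sigma'(s)+O(1).$$
Since $\rho\geq0$, these two formulas and Lemma \ref{lem_arc} give a constant $M$ such that
\begin{equation}\label{eq_upper}
\A(s)\leq I_E\max_{[0,s]}\rho+M\qquad\text{for all } s\in[0,1).
\end{equation}

Suppose that $\gamma(1)\notin G$. By (A), its positive trajectory misses the compact set $B^s$ and spends an infinite time in the open set $\dot S_E\setminus Q$. Continuous dependence on initial conditions implies that $T(s)\to\infty$ as $s\to1$. By \eqref{eq_estimate} and \eqref{eq_upper}, the continuous function $\rho$ is then unbounded. So there are $s_n\to1$ with $\rho(s_n)=\max_{[0,s_n]}\rho$. At these parameters the same two inequalities give
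$$c\,T(s_n)\leq\A(s_n)-I_E\,\rho(s_n)\leq M,$$
a contradiction.
\end{proof}

\begin{prop}\label{prop_exists}
Some chord ends on $C^s$, and some chord starts on $C^u$.
\end{prop}

\begin{proof}
The flow preserves the Liouville volume of the energy level, which is finite on $S_E$. If $G$ were empty, then by (A) the sets $\phi^{[n,n+1)}(B^u)$, $n\geq0$, would be disjoint subsets of $S_E$ with the same positive volume. Hence $G\neq\emptyset$.

Assume that no chord ends on $C^s$. By (B), $G$ is open in $B^u$ and $\tau$ is continuous on $G$. By Proposition \ref{prop_closed}, a line segment in $B^u$ which starts in $G$ has no first point outside $G$. Thus $G=B^u$, and $g$ is an area preserving embedding of the closed disk $B^u$ into $\inte B^s$. This is impossible, since the disks have the same area. The second assertion follows by time reversal.
\end{proof}

By an \emph{outer arc} in $\Sigma^s$ or $\Sigma^u$ we mean a real-analytic curve $(\theta(t),r(t))$, $t\in[0,\epsilon]$, with $r(0)=0$ and $r(t)>0$ for $t>0$.

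\begin{prop}\label{prop_cases}
One of the following holds.
\begin{itemize}
\item[(i)] Some $g_x$ maps an arc of $C^u$ onto an outer arc $\gamma_u\subset\Sigma^s$, and some $g_{x'}^{-1}$ maps an arc of $C^s$ onto an outer arc $\gamma_s\subset\Sigma^u$.
\item[(ii)] $C^u\subset G$, the restriction $\tau|_{C^u}$ is continuous, and $g$ restricts to an orientation preserving diffeomorphism from $C^u$ onto $C^s$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose that (i) fails. Time reversal preserves (ii), so we may assume that $\gamma_u$ does not exist. Let $x\in G\cap C^u$. The restriction of $r\circ g_x$ to $C^u$ is real-analytic and is nonpositive at $x$. If it took positive values arbitrarily close to $x$, it would vanish at $x$ and be positive on one side of $x$, which would produce $\gamma_u$. So $g_x$ maps a neighborhood of $x$ in $C^u$ into $B^s$.

By (B), the set $G\cap C^u$ is open in $C^u$ and the restriction of $\tau$ to it is continuous. This set is nonempty by Proposition \ref{prop_exists}, so it equals $C^u$ by Proposition \ref{prop_closed}. Now $g(C^u)$ is an embedded circle in $B^s$, and by \eqref{eq_loop} the integral of $I\,d\theta$ over it is $2\pi I_E$. It is therefore positively oriented and encloses the whole area of $B^s$. Hence it is $C^s$.
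\end{proof}

In both cases a chord joins $C^u$ to $C^s$, so $P_{2,E}$ has a homoclinic in $\dot S_E$. We now obtain the multiplicity statements, one case at a time.

\section{Transverse homoclinics and topological entropy}\label{sec_entropy}

Assume that Proposition \ref{prop_cases}(i) holds. Along an outer arc we have $r(t)=at^n+O(t^{n+1})$ with $a>0$ and $n\geq1$. Thus $r'>0$ for small $t>0$, and $r/r'\to0$ as $t\to0$. After shortening, $\gamma_u$ and $\gamma_s$ are graphs $\theta=\theta_u(r)$ and $\theta=\theta_s(r)$ of bounded functions such that $r\theta_u'(r)$ and $r\theta_s'(r)$ tend to $0$ with $r$. Put
$$\chi(r)=\theta_u(r)+\Delta(r)-\theta_s(r).$$
By \eqref{eq_twist}, $\chi(r)\to+\infty$ as $r\to0^+$, and $\chi'(r)<0$ for small $r$. So there are infinitely many $r$ with $\chi(r)\in2\pi\Z$ and $\chi'(r)\neq0$. Each of them gives a transverse intersection in $\Sigma^u$ of the curves $l(\gamma_u\setminus C^s)\subset W^u$ and $\gamma_s\subset W^s$. The trajectory through such a point is a transverse homoclinic contained in $\dot S_E$. A homoclinic meets $\Sigma^u$ only finitely many times, so we have found infinitely many homoclinics.

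Apply Theorem \ref{horseshoe} to one of them, with the neighborhood
$$\U=\dot S_E\cup\big(H^{-1}(E)\cap\inte Q\big).$$
We obtain a compact invariant set $\Lambda\subset\U$ with positive topological entropy and infinitely many periodic orbits. A point of $\U\setminus(\dot S_E\cup P_{2,E})$ lies in $Q$ and has $p<0$ or $q<0$. By \eqref{eq_flow}, its trajectory reaches the face $p=-\delta$ of $Q$ in the future or the face $q=-\delta$ in the past. These faces are disjoint from $\U$. Hence $\Lambda\subset\dot S_E\cup P_{2,E}$, and all conclusions of Theorem \ref{main} hold in this case.

\section{Periodic orbits near coinciding branches}\label{sec_coincide}

Assume that Proposition \ref{prop_cases}(ii) holds. Then $W^u=W^s\subset\dot S_E$, and the points of $C^u$ lie on distinct homoclinics. It only remains to find the periodic orbits.

Since $\tau|_{C^u}$ is continuous, the maps $g_x$, $x\in C^u$, fit together to an area preserving map $h$ from a neighborhood of $C^u$ into $\Sigma^s$. Write $h(\theta,r)=(\Theta,R)$, where $\Theta-\theta$ and $R$ are $2\pi$-periodic in $\theta$. At $r=0$ we have $R=0$, $\partial_\theta\Theta>0$ and $\partial_\theta\Theta\,\partial_rR=1$. So $\partial_rR$ has a positive lower bound near $C^u$, and the return map
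$$\Psi=l\circ h:(\theta,r)\mapsto(\Theta+\Delta(R),R)$$
is defined on an annulus $0<r\leq\epsilon$ in $\Sigma^u$. The trajectories which define it lie in $\dot S_E$. By \eqref{eq_twist}, its angular displacement $D=\Theta-\theta+\Delta(R)$ satisfies
$$D\to+\infty\quad\text{and}\quad\partial_rD=\partial_r\Theta+\Delta'(R)\,\partial_rR\to-\infty\qquad\text{as } r\to0^+,$$
uniformly in $\theta$. Decrease $\epsilon$ so that $\partial_rD<0$ on the annulus.

For every large integer $k$, the equation $D=2\pi k$ then defines the graph of a smooth periodic function $r=r_k(\theta)$. On this graph $\Psi$ preserves the angle modulo $2\pi$, so $\Psi(\theta,r_k(\theta))=(\theta,R_k(\theta))$ for a smooth function $R_k$. By \eqref{eq_loop},
$$\int_0^{2\pi}\big(R_k(\theta)-r_k(\theta)\big)\,d\theta=0 .$$
The integrand must vanish somewhere, and this gives a fixed point of $\Psi$ on the graph. The graphs are pairwise disjoint, so $\Psi$ has infinitely many fixed points. Each lies on a periodic orbit in $\dot S_E$, and a periodic orbit meets $\Sigma^u$ in a finite set. Hence $\dot S_E$ contains infinitely many periodic orbits. This completes the proof of Theorem \ref{main}. \qed

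\begin{thebibliography}{99}

\bibitem{Ar} V. I. Arnold, \emph{Mathematical methods of classical mechanics}, 2nd ed., Graduate Texts in Mathematics 60, Springer, 1989.

\bibitem{BGS} P. Bernard, C. Grotta-Ragazzo and P. A. S. Salom\~ao, \emph{Homoclinic orbits near saddle-center fixed points of Hamiltonian systems with two degrees of freedom}, Ast\'erisque \textbf{286} (2003), 151--165.

\bibitem{CR} R. C. Churchill and D. L. Rod, \emph{Pathology in dynamical systems III: Analytic Hamiltonians}, J. Differential Equations \textbf{37} (1980), 23--38.

\bibitem{Co} C. C. Conley, \emph{Twist mappings, linking, analyticity, and periodic solutions which pass close to an unstable periodic solution}, in Topological Dynamics, Benjamin, 1968, 129--153.

\bibitem{PHKS} N. V. de Paulo, U. Hryniewicz, S. Kim and P. A. S. Salom\~ao, \emph{Genus zero transverse foliations for weakly convex Reeb flows on the tight $3$-sphere}, arXiv:2206.12856.

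\bibitem{PKSS} N. V. de Paulo, S. Kim, P. A. S. Salom\~ao and A. Schneider, \emph{Transverse foliations for two-degree-of-freedom mechanical systems}, arXiv:2409.00445.

\bibitem{PS1} N. V. de Paulo and P. A. S. Salom\~ao, \emph{Systems of transversal sections near critical energy levels of Hamiltonian systems in $\R^4$}, Mem. Amer. Math. Soc. \textbf{252} (2018), no. 1202.

\bibitem{PS2} N. V. de Paulo and P. A. S. Salom\~ao, \emph{On the multiplicity of periodic orbits and homoclinics near critical energy levels of Hamiltonian systems in $\R^4$}, Trans. Amer. Math. Soc. \textbf{372} (2019), 859--887.

\bibitem{Fr1} J. Franks, \emph{Generalizations of the Poincar\'e--Birkhoff theorem}, Ann. of Math. \textbf{128} (1988), 139--151.

\bibitem{Fr2} J. Franks, \emph{Geodesics on $S^2$ and periodic points of annulus homeomorphisms}, Invent. Math. \textbf{108} (1992), 403--418.

\bibitem{GS} C. Grotta-Ragazzo and P. A. S. Salom\~ao, \emph{The Conley--Zehnder index and the saddle-center equilibrium}, J. Differential Equations \textbf{220} (2006), 259--278.

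\bibitem{HWZ1} H. Hofer, K. Wysocki and E. Zehnder, \emph{The dynamics on three-dimensional strictly convex energy surfaces}, Ann. of Math. \textbf{148} (1998), 197--289.

\bibitem{HWZ2} H. Hofer, K. Wysocki and E. Zehnder, \emph{Finite energy foliations of tight three-spheres and Hamiltonian dynamics}, Ann. of Math. \textbf{157} (2003), 125--255.

\bibitem{Ho} H. Hopf, \emph{\"Uber die Drehung der Tangenten und Sehnen ebener Kurven}, Compositio Math. \textbf{2} (1935), 50--62.

\bibitem{LS1} L. Liu and P. A. S. Salom\~ao, \emph{Finite energy foliations and global dynamics in the restricted three-body problem}, arXiv:2506.17867.

\bibitem{LS2} L. Liu and P. A. S. Salom\~ao, \emph{The dynamics through the first two Lagrange necks in the small-mass restricted three-body problem}, arXiv:2611.09034.

\bibitem{Mo} J. Moser, \emph{On the generalization of a theorem of A. Liapounoff}, Comm. Pure Appl. Math. \textbf{11} (1958), 257--271.

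\bibitem{Ru} H. R\"ussmann, \emph{\"Uber das Verhalten analytischer Hamiltonscher Differentialgleichungen in der N\"ahe einer Gleichgewichtsl\"osung}, Math. Ann. \textbf{154} (1964), 285--300.

\bibitem{Sh} L. P. Shilnikov, \emph{On a Poincar\'e--Birkhoff problem}, Math. USSR-Sb. \textbf{3} (1967), 353--371.

\bibitem{Sm} S. Smale, \emph{Diffeomorphisms with many periodic points}, in Differential and Combinatorial Topology, Princeton Univ. Press, 1965, 63--80.

\end{thebibliography}

\end{document}
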